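# Information geometric regularization of pressureless Euler equations fails to select entropy solutions under swirl or forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Information geometric regularization (IGR) replaces shocks with smooth profiles without using viscosity. Cao and Schäfer proved that it converges to the entropy solution of the unforced, unidimensional, pressureless Euler equations. This work shows that their conclusion fails in higher dimensions and under external forces. For rotationally symmetric flows in a planar annulus, we identify the equation satisfied in the limit of vanishing regularization. Once particles collide, the limit is generically not a weak solution of the Euler equations. Its kinetic energy can exceed the initial energy by an arbitrarily large factor. In one dimension, every nonzero smooth static force that vanishes at the walls leads to a non-entropic limit for some data. In all these results the data are smooth and independent of the regularization parameter, and the regularized solutions are smooth for all time. The energy is created because an IGR shock keeps a record of its collisions, which the flow can later release.

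**Key words.** Information geometric regularization, pressureless Euler, sticky particles, singular limit, entropy solutions

**MSC codes.** 35L65, 35Q31, 35B25, 76L05

## 1. Introduction

### 1.1. Background: The consistency of information geometric regularization

**Inviscid regularization.** A regularization of the Euler equations should keep solutions smooth, and it should recover the physical solution when it is removed. Viscous regularizations pursue both goals at the price of damping fine-scale structure. The Hamiltonian regularizations of [6, 10] avoid this damping, but they are unidimensional and their shock profiles are singular [14].

**Information geometric regularization (IGR).** Cao and Schäfer [4] proposed an inviscid regularization for all dimensions, obtained by changing the geometry of the diffeomorphism manifold. It has since been used in simulations of extreme scale [16]. For vanishing pressure and a force $g$ per unit mass, it reads

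$$
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho u)=0,\\
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u+\Sigma I)=\rho g,\\
\rho^{-1}\Sigma-\alpha\operatorname{div}(\rho^{-1}\nabla\Sigma)=\alpha\big(\operatorname{tr}^2(Du)+\operatorname{tr}((Du)^2)\big),
\end{cases}
\tag{1.1}
$$

with $u\cdot\nu=\partial_\nu\Sigma=0$ on the boundary. Setting $\Sigma=0$ gives the pressureless Euler equations.

For $d=1$ and $g=0$, Cao and Schäfer [5] proved that (1.1) has global strong solutions that converge to the entropy solution as $\alpha\to0$. They name multidimensional problems as one of the main open directions. Barham, Tran, Southworth, and Schäfer constructed unidimensional shock profiles with pressure [2]. They also observed that the local entropy production of IGR has no definite sign at fixed $\alpha$ [1]. To our knowledge, the limit $\alpha\to0$ in the presence of shocks has not been determined for any multidimensional flow of (1.1) other than planar ones.

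**Sticky particles and projections.** The entropy solution in [5] describes particles that stick upon collision. Its flow map is the projection of free motion onto the monotone maps [9, 11]. Under repulsive self-interaction, projection and variational formulas can depart from sticky dynamics [3, 8, 15]. A constraint multiplier that carries memory appears in the granular model of [13]. Radial pressureless flows without swirl are studied in [7, 12].

### 1.2. This work: The vanishing regularization limit under swirl and forcing

**The two settings.** We study (1.1) in the following cases.

- **(R)** $\Omega=\{x\in\mathbb R^2:a<|x|<b\}$ with $a>0$, and $g=0$. The data are rotationally symmetric: $\rho_0=\rho_0(r)$ and $u_0=U(r)e_r+W(r)e_\theta$.
- **(F)** $\Omega=(a,b)$, and $g\in C^\infty([a,b])$ satisfies $g(a)=g(b)=0$.

Data are *admissible* if $\rho_0,u_0\in C^\infty(\overline\Omega)$, $\rho_0>0$, and $u_0=0$ on $\partial\Omega$. Solutions in (R) also solve (1.1) on $\Omega\times\mathbb T^{d-2}$, so the results for (R) carry over to every $d\ge2$.

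An *IGR limit* is a weak limit $(\rho,\rho u)$, in the sense of measures, of the solutions with fixed admissible data along a sequence $\alpha\to0$. A *weak solution* solves the pressureless Euler equations in distributions in the interior of $\Omega$. The energy per unit mass is

$$
E(t)=\frac1{\rho(t)(\overline\Omega)}\int\Big(\tfrac12|u|^2+V\Big)\,d\rho(t),
$$

where $V=0$ in (R) and $V'=-g$ in (F). Inelastic collisions cannot increase $E$, so an entropy solution has nonincreasing energy.

**Our contributions.** We prove that the convergence theorem of [5] extends to neither setting.

1. In (R), every IGR limit satisfies the momentum equation with an extra outward force (Theorem 3.4). For generic swirl, this force is nonzero once trajectories cross, so that *no IGR limit is a weak solution* (Theorem 3.5).
2. In (R), for every $M$ there are an annulus and admissible data such that *every IGR limit has $E(t)>M E(0)$* on a set of times of positive measure (Theorem 4.3). No solution concept with an energy inequality contains these limits.
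3. In (F), IGR converges at rate $\sqrt\alpha$ to a weak solution (Theorem 3.4). This limit is an entropy solution for all data *only if $g\equiv0$* (Theorem 4.5).

Our starting point is the observation of [5] that the flow map solves a barrier problem. The new ingredient is an evolution law for the rescaled density $\kappa=\alpha\rho$, which stays of order one inside a shock. Swirl and forces can drive $\kappa$ back to zero, at which point the shock bursts.

Like [5], this work is restricted to vanishing pressure. It does not decide whether IGR is consistent for a fixed nonzero pressure law.

**Overview.** **In Section 2** we reduce (1.1) to an ordinary differential equation in a function space and solve it globally. **In Section 3** we pass to the limit $\alpha\to0$ and compute the defect in the momentum equation. **In Section 4** we construct limits that create energy. **In Section 5** we discuss open problems. Throughout, $\|\cdot\|$ is the norm of $L^2(0,1)$.

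## 2. Global strong solutions

### Overview

Section 2.1 derives the Lagrangian form of (1.1). Section 2.2 studies the barrier problem that determines the flow map. Section 2.3 proves global existence, with bounds that are uniform in $\alpha$.

### 2.1. Lagrangian form

Write $D_t=\partial_t+u\cdot\nabla$.

**Lemma 2.1.** *Let $\rho>0$, $u$, $\Sigma$ be smooth and satisfy the first two equations of (1.1). Then the third is equivalent to*

$$
\Sigma=\alpha\,(D_t^2\rho+\rho\operatorname{div}g).\tag{2.1}
$$

*Smooth solutions of (1.1) with positive density are determined by their initial data.*

*Proof.* We have $D_t\rho=-\rho\operatorname{div}u$ and
$$D_t\operatorname{div}u=\operatorname{div}g-\operatorname{div}(\rho^{-1}\nabla\Sigma)-\operatorname{tr}((Du)^2).$$
Hence
$$
D_t^2\rho+\rho\operatorname{div}g=\rho\big[\operatorname{tr}^2(Du)+\operatorname{tr}((Du)^2)+\operatorname{div}(\rho^{-1}\nabla\Sigma)\big],
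$$
which gives the equivalence.

For uniqueness, set $\psi=D_t\rho$. Then $(\rho,\psi,u)$ solves the transport system
$$
D_t\rho=\psi,\qquad D_t\psi=\Sigma/\alpha-\rho\operatorname{div}g,\qquad D_tu=g-\rho^{-1}\nabla\Sigma .
$$
For the difference of two smooth solutions, Neumann regularity gives $\|\delta\Sigma\|_{H^2}\le C\|(\delta\rho,\delta u)\|_{H^1}$. Since $u$ is tangent to $\partial\Omega$, the $H^1$ energy estimate for $(\delta\rho,\delta\psi,\delta u)$ closes, and Gronwall's inequality applies. ∎

The system is invariant under scaling $(\rho,\Sigma)$ by a positive constant. We normalize $\int_a^b\rho_0\,r\,dr=1$ in (R) and $\int_a^b\rho_0\,dx=1$ in (F). We label particles by the corresponding cumulative mass $m\in[0,1]$. From now on, subscripts $t$ and $m$ denote derivatives in these coordinates.

- In (R), let $r(t,m)$ be the radius of a particle. Set $y=\log r$, $Q(y)=e^{2y}/2$, and $[A,B]=[\log a,\log b]$.
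- In (F), let $y(t,m)$ be its position. Set $Q(y)=y$ and $[A,B]=[a,b]$.

In both cases we write
$$
q=Q(y),\qquad w=Q'(y),\qquad \kappa=\alpha\rho,\qquad Z=y+\kappa_m .
$$
Conservation of mass is the identity $q_m=1/\rho$.

In (R), the angular momentum equation says that $\Gamma(m)=r\,u\cdot e_\theta$ does not depend on time. In (F) we set $\Gamma=0$. The remaining momentum equation and (2.1) become

$$
\begin{aligned}
&\text{(R)}&& r_{tt}=\Gamma^2r^{-3}-r\Sigma_m,&&\Sigma=\kappa_{tt},\\
&\text{(F)}&& y_{tt}=g(y)-\Sigma_m,&&\Sigma=\kappa_{tt}+g'(y)\kappa .
\end{aligned}\tag{2.2}
$$

We eliminate $\Sigma$, using $r_{tt}/r=y_{tt}+y_t^2$ in (R) and $\kappa y_m=\alpha$ in (F). This gives

$$
\begin{aligned}
&\text{(R)}&& Z_{tt}=\Gamma^2e^{-4y}-y_t^2,\\
&\text{(F)}&& Z_{tt}=g(y)-g'(y)(Z-y)-\alpha g''(y).
\end{aligned}\tag{2.3}
$$

Let $y_0$ and $y_1$ be the initial values of $y$ and $y_t$. Then

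$$
Z(0)=y_0+\alpha(\rho_0)_m,\qquad Z_t(0)=y_1-\alpha\big(\rho_0^2\,(Q'(y_0)y_1)_m\big)_m .\tag{2.4}
$$

### 2.2. The barrier problem

To close (2.3), we must recover $y$ from $Z$. The following definition treats $\alpha>0$ and $\alpha=0$ together.

For a nondecreasing $y:(0,1)\to[A,B]$, extend $q=Q(y)$ by $Q(A)$ to the left and by $Q(B)$ to the right. Then $dq$ is a nonnegative measure on $[0,1]$ of mass $\ell=Q(B)-Q(A)$. We say that $(y,\kappa)$ *resolves* $Z\in L^\infty(0,1)$ *at level* $\alpha\ge0$ if $\kappa\ge0$ is Lipschitz and

$$
y+\kappa_m=Z\quad\text{a.e.},\qquad \kappa\,dq=\alpha\,dm\quad\text{on }[0,1].\tag{2.5}
$$

In (F) with $\alpha>0$, this is the optimality condition of the barrier problem in [5], written in mass coordinates. At level $0$, it says that $\kappa$ vanishes on the support of $dq$. This is the optimality condition for the $L^2$ projection of $Z$ onto the nondecreasing functions with values in $[A,B]$.

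Let $\Lambda=\max_{[A,B]}Q'/\min_{[A,B]}Q'$.

**Lemma 2.2.** *If $(y,\kappa)$ resolves $Z$ at level $\alpha$ and $(\tilde y,\tilde\kappa)$ resolves $\tilde Z$ at level $\tilde\alpha$, then*
$$
\|y-\tilde y\|\le\Lambda\|Z-\tilde Z\|+C\sqrt{\alpha+\tilde\alpha}.
$$
*If $\alpha=\tilde\alpha$, the last term can be omitted.*

*Proof.* The function $q-\tilde q$ vanishes outside $[0,1]$. Integration by parts therefore gives
$$
\int(q-\tilde q)(y-\tilde y)\,dm=\int(q-\tilde q)(Z-\tilde Z)\,dm+\int_{[0,1]}(\kappa-\tilde\kappa)\,d(q-\tilde q).
$$
The last integral equals $\alpha+\tilde\alpha-\int\kappa\,d\tilde q-\int\tilde\kappa\,dq$, which is at most $\alpha+\tilde\alpha$. If $\alpha=\tilde\alpha>0$, it equals $-\alpha\int(\kappa-\tilde\kappa)^2/(\kappa\tilde\kappa)\,dm\le0$. The bounds on $Q'$ and the Cauchy–Schwarz inequality give the claim. ∎

**Lemma 2.3.** *Let $\alpha>0$ and $k\ge0$. Every $Z\in C^k([0,1])$ is resolved at level $\alpha$ by a unique pair. This pair has $\kappa>0$, $y(0)=A$, and $y(1)=B$. The map $Z\mapsto y$ is smooth from $C^k$ to $C^{k+2}$.*

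*Proof.* Extend $Q^{-1}$ from $[Q(A),Q(B)]$ to a bounded Lipschitz function $h$ on $\mathbb R$. For $s>0$, solve
$$
q_m=\alpha/\kappa,\qquad\kappa_m=Z-h(q),\qquad q(0)=Q(A),\qquad\kappa(0)=s.
$$
Here $|\kappa_m|\le L$, with $L$ independent of $s$. The solution can cease to exist only if $\kappa\to0$, and in that case $q\to\infty$.

The set of $s$ for which $q$ exceeds $Q(B)$ somewhere in $[0,1]$ is open. It contains all small $s$, because $\kappa\le s+Lm$. The set of $s$ for which the solution exists on $[0,1]$ with $q(1)<Q(B)$ is open and contains all large $s$. These sets are disjoint, so some $s$ lies in neither. For this $s$, we have $q(1)=Q(B)$.

Uniqueness follows from Lemma 2.2, and regularity from the differential equation. The linearization of $q\mapsto Q^{-1}(q)+\alpha(1/q_m)_m$ is
$$\phi\mapsto\phi/w-\alpha(\rho^2\phi_m)_m,\qquad \rho=1/q_m.$$
With Dirichlet conditions it is an isomorphism from $C^{k+2}$ to $C^k$. The inverse function theorem gives smoothness. ∎

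Now let $t\mapsto Z(t)$ be a $C^1$ curve, and write $n=Z_t$. Since $\rho_t=-\rho^2q_{tm}$, differentiating (2.5) gives
$$
y_t-\alpha(\rho^2q_{tm})_m=n,\qquad q_t=wy_t,\qquad q_t|_{m=0,1}=0 .
$$
The maximum principle and multiplication by $q_t$ yield, respectively,

$$
\min\big(0,\min_m wn\big)\le q_t\le\max\big(0,\max_m wn\big),\tag{2.6}
$$

$$
\int wy_t^2\,dm+\alpha\int(\rho_t/\rho)^2\,dm=\int w\,y_t\,n\,dm.\tag{2.7}
$$

### 2.3. Global existence

**Theorem 2.4.** *In (R) and (F), for every $\alpha>0$ and all admissible data, (1.1) has a unique smooth solution with $\rho>0$ on $[0,\infty)\times\overline\Omega$. If $\alpha\le1$ and $|Z(0)|,|Z_t(0)|,|\Gamma|\le K$, then on $[0,T]\times[0,1]$*

$$
|Z|+|Z_t|+|Z_{tt}|+|y_t|+\kappa+|\kappa_t|+|\kappa_m|\le C(T,K),\tag{2.8}
$$

*where the constant is independent of $\alpha$.*

*Proof.* By Lemma 2.3, (2.3) is a smooth ordinary differential equation for $(Z,n)\in C^0\times C^0$. We bound its solution with data (2.4) on $[0,T]$.

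In (F), we have $|Z_{tt}|\le C(1+|Z|)$, so $Z$ and $n$ are bounded.

In (R), we have $n_t\le\Gamma^2a^{-4}$. Thus $n\le C$, and (2.6) gives $q_t\le C$. For the lower bound, set $p=wn$ and $N(t)=\max(0,-\min_mp)$. Since $w=e^{2y}$,
$$
p_t=\frac{2q_tp-q_t^2+\Gamma^2}{w}.
$$
Consider a point where $p=-N<0$. By (2.6), $-N\le q_t\le C$.

- If $q_t\le0$, then $2q_tp-q_t^2=|q_t|(2N-|q_t|)\ge0$.
- If $q_t>0$, then $2q_tp-q_t^2\ge-2CN-C^2$.

Hence $N'\le C(1+N)$ almost everywhere, and $n$ is bounded.

In both settings, (2.6) now bounds $y_t$, and (2.3) bounds $Z_{tt}$. The solution is therefore global. The derivatives $\kappa_m=Z-y$ and $\kappa_{tm}=n-y_t$ are bounded. Moreover, $\min\kappa\le\alpha/\ell$ because $\alpha\int\kappa^{-1}dm=\ell$, and $\kappa_t=-\alpha\rho^2q_{tm}$ vanishes somewhere by Rolle's theorem. This proves (2.8).

If $(Z,n)$ is continuous in time with values in $C^k$, then $(y,y_t)$ is continuous with values in $C^{k+2}$. Equation (2.3) is then linear in $Z$ with $C^{k+2}$ coefficients, so $(Z,n)$ is continuous with values in $C^{k+2}$. By induction, the solution is smooth.

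Finally, define $\rho=\kappa/\alpha$, and define $\Sigma$ by the formulas on the right of (2.2). Reversing the derivation of (2.3) gives the momentum equation, and Lemma 2.1 gives the elliptic equation. At $m=0,1$, the function $y$ is constant and $\Gamma$, respectively $g(y)$, vanishes. Hence $\Sigma_m=0$ there. Uniqueness was shown in Lemma 2.1. ∎

## 3. The vanishing regularization limit

### Overview

Section 3.1 introduces the Lagrangian limit system. Section 3.2 proves strong compactness of the velocities. Section 3.3 returns to Eulerian coordinates and shows that the limit is generically not a weak solution.

### 3.1. Limit flows

**Definition 3.1.** A *limit flow* is a triple $(Z,y,\kappa)$ with the following properties.

1. The quantities in (2.8) are bounded on bounded time intervals.
2. For every $t$, the pair $(y(t),\kappa(t))$ resolves $Z(t)$ at level $0$.
3. Equation (2.3) holds with $\alpha=0$.

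Its *data* are $Z(0)$, $Z_t(0)$, and $\Gamma$.

**Lemma 3.2.** *Let $(Z,y,\kappa)$ have properties 1 and 2. Then, for almost every $t$:*

*(i) On each interval where $y(t,\cdot)$ is constant, $y_t$ is constant. It is zero if the value of $y$ is $A$ or $B$.*

*(ii) $\int w\,y_t\,(Z_t-y_t)\,dm=0$.*

*Proof.* Since $\kappa_{tm}=Z_t-y_t$, the maps $t\mapsto y\in L^2$ and $t\mapsto\kappa\in H^1$ are Lipschitz. Fix a time at which both are differentiable.

On an interval where $y(t)$ is constant, the quotient $(y(t+h)-y(t))/h$ is nondecreasing for $h>0$ and nonincreasing for $h<0$. Its limit is therefore constant. If the value of $y$ is $A$ or $B$, the quotients have opposite signs for the two signs of $h$, so the limit is zero. This proves (i).

The integral in (ii) equals $\int q_t\kappa_{tm}\,dm$. Since $\kappa\ge0$, we have $\kappa_t=0$ on $\{\kappa(t)=0\}$. Hence $\kappa_{tm}=0$ almost everywhere on that set.

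A component $J$ of $\{\kappa(t)>0\}$ carries no mass of $dq$. Thus $y$ is constant on $J$, and so is $q_t$. If $J$ contains $0$ or $1$, then $y\in\{A,B\}$ and $q_t=0$ on $J$. Otherwise $\kappa_t$ vanishes at both ends of $J$. In either case, $\int_Jq_t\kappa_{tm}\,dm=0$. ∎

### 3.2. Strong compactness

The term $y_t^2$ in (2.3) is not weakly continuous. We handle it by a Gronwall inequality for the defect of strong convergence, a standard device in weak convergence methods. We allow the data to vary with $\alpha$, since Section 4 requires this.

**Proposition 3.3.** *Let $\alpha_j\to0$. Consider solutions from Theorem 2.4 for which $Z_j(0)$, $\partial_tZ_j(0)$, and $\Gamma_j$ are bounded by $K$ and converge in $L^2$. Then there are a subsequence and a limit flow with the limiting data, obeying (2.8), such that for every $T$*
$$
y_j\to y\ \text{ in }C([0,T];L^2),\qquad\partial_ty_j\to y_t\ \text{ in }L^2((0,T)\times(0,1)),
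$$
$$
\mathcal D_j(T):=\alpha_j\int_0^T\!\!\int(\partial_t\rho_j/\rho_j)^2\,dm\,dt\to0 .
$$

*Proof.* By a diagonal argument, it suffices to fix $T$.

**(Step 1: weak limits.)** By (2.8) and the theorems of Helly and Arzelà–Ascoli, a subsequence satisfies $y_j\to y$ in $C([0,T];L^2)$ and $\kappa_j\to\kappa$ uniformly. For each $t$, the measures $dq_j$ converge weakly to $dq$. Hence $\kappa\,dq=0$, and $(y,\kappa)$ resolves $Z:=y+\kappa_m$ at level $0$. The bounds (2.8) pass to the limit. The differences
$$
e_j=\partial_ty_j-y_t,\qquad f_j=\partial_tZ_j-Z_t
$$
are bounded and converge weakly to zero.

**(Step 2: control of $e_j$ by $f_j$.)** Write $\|\cdot\|_t$ for the norm of $L^2((0,t)\times(0,1))$. Integrate (2.7) over $(0,t)$. Replacing $w_j$ by $w$ causes an error $o(1)$, and terms linear in $e_j$ or $f_j$ tend to zero. By Lemma 3.2(ii), what remains is
$$
\int_0^t\!\!\int we_j^2+\mathcal D_j(t)=\int_0^t\!\!\int w\,e_jf_j+o(1).\tag{3.1}
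$$
In particular, $\limsup\|e_j\|_t\le\Lambda\limsup\|f_j\|_t$.

**(Step 3: closing the estimate.)** In (F), equation (2.3) and its weak limit give
$$
f_j(s)=-\int_0^sg'(y)(Z_j-Z)\,dt+o(1),\qquad (Z_j-Z)(s)=\int_0^sf_j\,dt+o(1).
$$
The errors tend to zero in $L^2$, uniformly in $s$. Gronwall's inequality yields $\|f_j\|_T\to0$.

In (R), set $b_j=(\partial_ty_j)^2-y_t^2$, so that $|b_j|\le C|e_j|$. Pass to a subsequence with $b_j\rightharpoonup b$. The initial data and $\Gamma_j^2e^{-4y_j}$ converge strongly, so
$$
f_j(s)=-\int_0^s(b_j-b)\,dt+o(1)\quad\text{in }L^2 .
$$
Let $\Phi(t)=\limsup\|e_j\|_t^2$. Weak lower semicontinuity gives $\|b\|_s^2\le C\Phi(s)$, and hence $\limsup\|f_j(s)\|^2\le C\Phi(s)$. By Step 2 and Fatou's lemma for bounded sequences,
$$\Phi(t)\le C\int_0^t\Phi(s)\,ds.$$
Thus $\Phi=0$ and $\|f_j\|_T\to0$.

In both settings, (3.1) now gives $\|e_j\|_T\to0$ and $\mathcal D_j(T)\to0$. We can therefore pass to the limit in (2.3). ∎

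### 3.3. The Eulerian limit

For a limit flow in (R), let $\bar\Gamma(t,m)$ and $\mathcal V(t,m)$ be the mean and the variance of $\Gamma$ over the level set of $y(t,\cdot)$ that contains $m$. If this set is a single point, put $\bar\Gamma=\Gamma$ and $\mathcal V=0$. Both quantities can be viewed as functions of time and radius.

**Theorem 3.4.** *Fix admissible data. Every sequence $\alpha\to0$ has a subsequence that converges to an IGR limit. Every IGR limit arises from a limit flow with data $(y_0,y_1,\Gamma)$, and it satisfies the continuity equation.*

*(i) In (R), the velocity is $u=r_te_r+(\bar\Gamma/r)e_\theta$, and*
$$
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)=\frac{\mathcal V}{r^3}\,\rho\,e_r\quad\text{in }(0,\infty)\times\Omega.\tag{3.2}
$$

*(ii) In (F), the IGR limit is unique, has velocity $u=y_t$, and is a weak solution. For $\alpha\le1$ and $t\le T$, the flow maps satisfy $\|y^\alpha(t)-y(t)\|\le C_T\sqrt\alpha$.*

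*Proof.* By (2.4), Proposition 3.3 applies.

In (R), the density is the image of $dm\,d\theta$ under $(m,\theta)\mapsto r(t,m)e_r(\theta)$. The particle velocity is $v=r_te_r+(\Gamma/r)e_\theta$. Both $r$ and $v$ converge strongly. The limiting velocity $u$ is the average of $v$ over particles at the same position. By Lemma 3.2(i), it is given by the stated formula. The continuity equation is linear and passes to the limit.

We test the momentum equation with $\varphi\in C_c^\infty((0,\infty)\times\Omega;\mathbb R^2)$ and first show that $\Sigma$ drops out. Set
$$\chi(t,m)=\int_0^{2\pi}(\operatorname{div}\varphi)(t,r(t,m)e_r)\,d\theta.$$
By (2.8), $\chi$ and $\chi_t$ are bounded uniformly in $\alpha$. Since $\Sigma=\alpha\rho_{tt}$,
$$
\iint\Sigma\operatorname{div}\varphi\,dx\,dt=\alpha\iint\frac{\rho_{tt}}\rho\,\chi\,dm\,dt
=\alpha\iint\Big[\Big(\frac{\rho_t}\rho\Big)^2\chi-\frac{\rho_t}\rho\,\chi_t\Big]dm\,dt .
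$$
This is $O(\mathcal D_j+\sqrt{\alpha_j\mathcal D_j})$ and tends to zero. Therefore
$$
\iiint\big(v\cdot\partial_t\varphi+v\otimes v:D\varphi\big)\,d\theta\,dm\,dt=0 .
$$
Insert $v=u+r^{-1}(\Gamma-\bar\Gamma)e_\theta$. The terms linear in $\Gamma-\bar\Gamma$ average to zero over level sets. For the quadratic term, we use
$$\int_0^{2\pi}e_\theta\cdot(D\varphi)e_\theta\,d\theta=r^{-1}\int_0^{2\pi}\varphi\cdot e_r\,d\theta.$$
This gives (3.2).

The same argument applies in (F). There is no variance term, and the additional term $\alpha g'$ in $\Sigma/\rho$ tends to zero. For the rate, Lemma 2.2 and (2.3) give
$$
\|y^\alpha-y\|\le\|Z^\alpha-Z\|+C\sqrt\alpha,\qquad\|Z^\alpha_{tt}-Z_{tt}\|\le C\big(\|Z^\alpha-Z\|+\sqrt\alpha\big).
$$
The initial values differ by $O(\alpha)$. Gronwall's inequality gives the rate, and with it uniqueness. ∎

The force in (3.2) is nontrivial under mild hypotheses on the data.

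**Theorem 3.5 (Generic inconsistency).** *Consider admissible data in (R) and $T>0$ such that:*

*(a) The angular momentum $rW(r)$ is not constant on any subinterval of $(a,b)$.*

*(b) The free trajectories $x+tu_0(x)$ with $x\in\Omega$ stay in $\Omega$ for $0\le t\le T$, and $|x+Tu_0(x)|$ is not a nondecreasing function of $|x|$.*

*Then no IGR limit is a weak solution of the pressureless Euler equations on $(0,T)\times\Omega$.*

*Proof.* Suppose that some IGR limit is a weak solution. By (3.2), $\mathcal V=0$ almost everywhere on $\{A<y<B\}$. By (a), for almost every $t<T$, the function $y(t,\cdot)$ has no interval of constancy with value in $(A,B)$.

Since $y$ is constant on each component of $\{\kappa(t)>0\}$, it follows that $\kappa=0$ on the interval $\{m:A<y(t,m)<B\}$. Hence $Z=y$ almost everywhere on $\{A<y<B\}$.

For almost every $m$, the Lipschitz function $y(\cdot,m)$ thus coincides with $Z(\cdot,m)$ until it first reaches $A$ or $B$. During this time, (2.3) reads $r_{tt}=\Gamma^2/r^3$, with the prescribed initial position and velocity. This is the radius of the free trajectory, which by (b) does not reach the boundary. Thus $r(T,\cdot)$ equals the free radius almost everywhere. But $r(T,\cdot)$ is nondecreasing, contradicting (b). ∎

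**Remark 3.6.** Condition (a) holds for a dense $G_\delta$ set of admissible $W$, and for every nonzero real analytic one. For data that also satisfy (b), choose $U\in C_c^\infty((a,b))$ such that $a<r+TU<b$ on $(a,b)$ and $\min(1+TU')<0$. Then take $W=\varepsilon(r-a)(b-r)$ with $\varepsilon>0$ small.

## 4. Creation of energy

### Overview

The force in (3.2) could still be read as the Reynolds stress of a dissipative measure-valued solution. This section excludes that interpretation. Section 4.1 reduces the construction of smooth examples to limit flows with finitely many clusters. Section 4.2 treats (R), and Section 4.3 treats (F).

### 4.1. Reduction to finitely many clusters

Call a limit flow $(Z_*,y_*,\kappa_*)$ on $[0,t_*]$ *rigid* if the following holds for each $t_0\in[0,t_*)$. There are $c,\delta>0$ and a finite set $S\subset[0,1]$ containing $0$ and $1$ such that, for $t_0<t<t_0+\delta$:

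- $y_*(t)$ is constant on each component of $[0,1]\setminus S$, which we call a *block*;
- these constants, together with $A$ and $B$, are at mutual distance at least $c$;
- $\kappa_*(t,m)\ge c\,(t-t_0)\operatorname{dist}(m,S)$.

**Lemma 4.1.** *A limit flow with the same data as a rigid one has the same $Z$ and $y$ on $[0,t_*]$.*

*Proof.* Let $t_0$ be the largest time up to which $(Z,Z_t)$ agrees for the two flows, and suppose $t_0<t_*$. Then $\zeta=Z-Z_*$ satisfies $|\zeta|\le C(t-t_0)^2$ for $t>t_0$.

Let $\mathsf M$ denote averaging over the blocks associated with $t_0$. The measure $dq_*$ has an atom at each point of $S$. Hence $\kappa_*=0$ on $S$ and $y_*=\mathsf MZ_*$. Define
$$
\tilde y=y_*+\mathsf M\zeta,\qquad\tilde\kappa(m)=\kappa_*(m)+\int_0^m(\zeta-\mathsf M\zeta)\,dm' .
$$
The integral is bounded in modulus by $2C(t-t_0)^2\operatorname{dist}(m,S)$. For small $t-t_0$, the function $\tilde y$ is therefore nondecreasing with values in $(A,B)$, and $\tilde\kappa$ is nonnegative and vanishes on $S$. Thus $(\tilde y,\tilde\kappa)$ resolves $Z$ at level $0$.

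Lemma 2.2 gives $y=\mathsf MZ$, and so $y_t=\mathsf MZ_t$. With these substitutions, (2.3) is a locally Lipschitz ordinary differential equation in $L^\infty$, and both flows solve it. They therefore agree beyond $t_0$, a contradiction. ∎

**Lemma 4.2.** *Let $y^0:(0,1)\to[A,B]$ be nondecreasing, and let $n^0$ and $\Gamma$ be bounded. Fix $K$ larger than $|A|$, $|B|$, $\sup|n^0|$, and $\sup|\Gamma|$. Let $J$ be a real functional of $y$ that is continuous under the convergence in Proposition 3.3.*

*Suppose that $J(y)>c$ for every limit flow that has data $(y^0,n^0,\Gamma)$ and obeys (2.8). Then there are admissible data, arbitrarily close in $L^2$ to $(y^0,n^0,\Gamma)$, such that $J(y)\ge c$ for every limit flow obtained from them as $\alpha\to0$.*

*Proof.* Choose smooth bijections $y_0^i:[0,1]\to[A,B]$ with positive derivative that converge to $y^0$ in $L^2$. Choose $y_1^i,\Gamma^i\in C_c^\infty((0,1))$ that converge to $n^0,\Gamma$ in $L^2$ and have no larger supremum norms. These define admissible data, with $\rho_0^i=1/(Q(y_0^i))_m$.

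Suppose that the conclusion fails for infinitely many $i$. For each such $i$, choose $\alpha_i<1/i$ such that the corresponding IGR solution has $J<c$. By (2.4), we can take $\alpha_i$ so small that $(Z(0),Z_t(0))$ is uniformly within $1/i$ of $(y_0^i,y_1^i)$. Proposition 3.3 then produces a limit flow with data $(y^0,n^0,\Gamma)$ that obeys (2.8) and has $J\le c$. This is a contradiction. ∎

### 4.2. Unbounded energy growth without forces

The example has three stages. Two rings collide and remain nearly at rest for a long time, during which $\kappa$ grows between them. A second cluster then pushes them toward the center. There, the centrifugal force drives $\kappa$ back to zero, and the two rings separate at high speed.

**Theorem 4.3 (Unbounded energy growth).** *For every $M>0$ there are an annulus, admissible data in (R), and a time interval on which every IGR limit has mean energy greater than $M E(0)$.*

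*Proof.* Let $I_1,\dots,I_4$ be the four quarters of $(0,1)$. We write functions that are constant on each quarter as quadruples. Fix a large $L$, set $R=2L+1$, and let $\varepsilon>0$ be small. On the annulus with $a=\varepsilon/2$ and $b=R+1$, take the data
$$
y^0=(0,0,\log R,\log R),\qquad n^0=(1,-1,-1/R,-3/R),\qquad\Gamma=(0,2\varepsilon,0,0).
$$
The radial velocities are $(1,-1,-1,-3)$. The initial energy is $(3+\varepsilon^2)/2<2$.

We construct a rigid flow in which $Z$ is constant on each quarter. Then $\kappa$ is piecewise linear, vanishes at $0$ and $1$, and is determined by $k_i=4\kappa(i/4)$ for $i=1,2,3$. On a block with left endpoint $m_0$ and average $\langle\cdot\rangle$, equation (2.3) is equivalent to
$$
r_{tt}=\frac{\langle\Gamma^2\rangle}{r^3},\qquad\kappa_{tt}(m)=\frac1{r^4}\int_{m_0}^m\big(\Gamma^2-\langle\Gamma^2\rangle\big)\,dm'.\tag{4.1}
$$
The limits in Steps 1–3 are taken as $\varepsilon\to0$ with $L$ fixed.

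**(Step 1: two blocks.)** Initially the blocks are $I_1\cup I_2$ and $I_3\cup I_4$, so $k_2=0$. On the inner block,
$$r^2=1+2\varepsilon^2t^2,\qquad k_1(0)=0,\qquad k_1'(0)=1,\qquad k_1''=-2\varepsilon^2r^{-4}.$$
On the outer block, $r=R-2t$ and $k_3=t/R$.

The blocks meet at a time $t_1\to L$, at a radius tending to $1$. For small $\varepsilon$, we have $k_1>0$ on $(0,t_1]$. At time $t_1$,
$$
(k_1,k_2,k_3)\to(L,0,L/R),\qquad Z_t\to(1,-1,-2+1/R,-2-1/R).
$$

**(Step 2: one block.)** We continue from the same $(Z,Z_t)$ with the single block $(0,1)$. Averaging $Z_t$ shows that, immediately after $t_1$,
$$
y_t\to-1,\qquad(k_1',k_2',k_3')\to(2,\,2,\,1+1/R).
$$
Now $\langle\Gamma^2\rangle=\varepsilon^2$, and (4.1) gives
$$
r^2=\beta^2+s^2(t-t_c)^2,\qquad(k_1'',k_2'',k_3'')=\varepsilon^2r^{-4}\,(-1,2,1),
$$
where $\beta s=\varepsilon$, $s\to1$, and $t_c\to L+1$. In particular, $r\ge\beta>a$. The functions $k_2$ and $k_3$ are increasing and convex, while $k_1$ is concave.

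**(Step 3: the burst.)** Substitute $t=t_c+\beta\xi/s$, so that $r=\beta\sqrt{1+\xi^2}$. Let $\xi_1\to-\infty$ correspond to $t_1$. Then
$$
k_1=k_1(t_1)+k_1'(t_1+)(t-t_1)-\int_{\xi_1}^\xi\frac{\xi-\eta}{(1+\eta^2)^2}\,d\eta .
$$
As a function of $\xi$, this converges in $C^1_{\rm loc}(\mathbb R)$ to $L+2-G(\xi)$, where
$$
G(\xi)=\int_{-\infty}^\xi\frac{\xi-\eta}{(1+\eta^2)^2}\,d\eta .
$$
The function $G$ is finite, increasing, and convex, with $G(0)=1/2$ and $G'(0)=\pi/4$. Hence $G(\xi_L)=L+2$ for a unique $\xi_L>0$, and $\xi_L\to\infty$ as $L\to\infty$.

For small $\varepsilon$, the function $k_1$ has a first zero $t_*>t_1$, whose coordinate $\xi$ tends to $\xi_L$. At this time,
$$
r\,k_1'\to-\sqrt{1+\xi_L^2}\;G'(\xi_L)\le-\tfrac\pi4\,\xi_L .
$$
The flow just constructed is a rigid limit flow on $[0,t_*]$. Let $n_1=y_t(t_*-)+k_1'(t_*)$ be the value of $Z_t(t_*)$ on $I_1$. Since $|r_t|\le s$, we obtain for small $\varepsilon$
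$$
r(t_*)\,|n_1|\ge\tfrac\pi4\,\xi_L-2.\tag{4.2}
$$

**(Step 4: after the burst.)** Fix $L$ and $\varepsilon$. Consider any limit flow with our data that obeys (2.8). By Lemma 4.1, it agrees with the rigid flow up to $t_*$.

For small $h>0$, the function $Z(t_*)+hZ_t(t_*)$ is resolved at level $0$ by its averages over the two blocks $I_1$ and $I_2\cup I_3\cup I_4$. Indeed, these averages are correctly ordered because $k_1'(t_*)<0$. The corresponding $\kappa$ vanishes on $I_1$, and it is nonnegative on the other block because $k_2(t_*),k_3(t_*)>0$.

Since $Z(t_*+h)=Z(t_*)+hZ_t(t_*)+O(h^2)$, Lemma 2.2 gives
$$
y(t_*+h)=y(t_*)+hn_1+O(h^2)\quad\text{in }L^2(I_1).
$$
The error is uniform over the flows considered. Consequently,
$$
J(y):=\frac{\|e^{y(t_*+h)}-e^{y(t_*)}\|^2}{2h^2}\ge\frac{(r(t_*)n_1)^2}{8}-O(h).
$$
By (4.2), we can choose first $L$, then $\varepsilon$, and then $h$ so that $J>2M$.

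Lemma 4.2 now provides admissible data with $E(0)<2$ for which every IGR limit has $J\ge2M$. By Theorem 3.4(i) and the Cauchy–Schwarz inequality,
$$
\frac1h\int_{t_*}^{t_*+h}E(t)\,dt\ge\frac1{2h}\int_{t_*}^{t_*+h}\|r_t\|^2\,dt\ge J\ge2M>ME(0).\qquad∎
$$

### 4.3. Entropy violation under every nonzero force

In (F), consider a cluster that moves along a trajectory $X(t)$. By (2.3), the deviation $Z-y$ inside it obeys $D''=-g'(X)D$. The sign is opposite to that in the equation for the distance between nearby free particles. We show that $D$ can always be made to return to zero.

**Lemma 4.4.** *Let $g\not\equiv0$. There is a solution $X:[0,\infty)\to(a,b)$ of $X''=g(X)$ such that the solution of*
$$
D''=-g'(X)D,\qquad D(0)=0,\qquad D'(0)=1
$$
*has a positive zero.*

*Proof.* Let $V_*=\max V$. Since $V$ is not constant, there is an open interval on which $V<V_*$ and which has an endpoint $x_1$ with $V(x_1)=V_*$. We have $g(x_1)=0$, because $x_1$ is an interior maximum of $V$ or a wall.

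Let $X$ start in this interval and move toward $x_1$ with speed $\omega=\sqrt{2(V_*-V(X))}$. Since $\omega\le C|X-x_1|$, it never arrives. Thus
$$X''=g(X),\qquad \omega>0,\qquad \omega''=g'(X)\omega,\qquad \int_0^\infty\omega\,dt<\infty.$$

Suppose that $D>0$ on $(0,\infty)$. Set $p_1=\omega'/\omega$, $p_2=D'/D$, and $p=p_1+p_2$. The terms containing $g'$ cancel in the sum, so
$$
p'=-p_1^2-p_2^2\le-p^2/2 .
$$
Hence $p\ge0$, since $p$ would otherwise diverge in finite time.

For $T>1$, put $\tau=\log T$ and $P_i=\int_1^Tp_i\,dt$. The Cauchy–Schwarz inequality and integration by parts give
$$
P_1^2+P_2^2\le\tau\int_1^Tt\,(p_1^2+p_2^2)\,dt=-\tau\int_1^Tt\,p'\,dt\le\tau\big(p(1)+P_1+P_2\big).
$$
Completing the squares yields $(P_1-\tau/2)^2\le\tau^2/2+\tau p(1)$. For large $T$, this implies $P_1\ge-\tau/2$, that is, $\omega(T)\ge\omega(1)T^{-1/2}$. This contradicts the integrability of $\omega$. ∎

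**Theorem 4.5 (Entropy violation under forcing).** *In (F), let $g\not\equiv0$. There are admissible data and $t_*,h>0$ such that the IGR limit has strictly larger mean energy on $(t_*,t_*+h)$ than on $(0,t_*)$. In particular, it is not an entropy solution.*

*Proof.* Take $X$ and $D$ from Lemma 4.4. Let $t_*$ be the first positive zero of $D$, and set $\mu=-D'(t_*)>0$. Let $\sigma=1$ on $(0,\frac12)$ and $\sigma=-1$ on $(\frac12,1)$. Then
$$
Z=X+D\sigma,\qquad y=X,\qquad\kappa=D\min(m,1-m)
$$
is a rigid limit flow on $[0,t_*]$, with data $y^0=X(0)$ and $n^0=X'(0)+\sigma$. By Lemma 3.2(i), the energy of a limit flow is $E=\int(y_t^2/2+V(y))\,dm$. For the rigid flow, it equals $V_*$ on $(0,t_*)$.

Consider any limit flow with these data that obeys (2.8). It agrees with the rigid flow up to $t_*$. For small $h$, the function $X(t_*)+h(X'(t_*)-\mu\sigma)$ is nondecreasing in $m$ with values in $(a,b)$. It therefore resolves itself, with $\kappa=0$. By Lemma 2.2,
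$$
y(t_*+h)=X(t_*)+h\big(X'(t_*)-\mu\sigma\big)+O(h^2)\quad\text{in }L^2 .
$$
The Cauchy–Schwarz inequality gives
$$
\frac1h\int_{t_*}^{t_*+h}E\,dt\ge\frac{X'(t_*)^2+\mu^2}2+V(X(t_*))-O(h)=V_*+\frac{\mu^2}2-O(h).
$$
Let $J$ be the mean of $E$ over $(t_*,t_*+h)$ minus its mean over $(0,t_*)$. Then $J>\mu^2/4$ for small $h$, and $J$ is continuous under the convergence in Proposition 3.3. Lemma 4.2 completes the proof. ∎

**Remark 4.6.** For $g\equiv0$, the limit is the entropy solution by [5]. In that case $\kappa_{tt}=\Sigma\ge0$ by the maximum principle. The limiting $\kappa$ is convex in time and starts at zero, so it cannot return to zero once it is positive. The hypothesis $g\equiv0$ in the convergence theorem of [5] is thus necessary within setting (F).

## 5. Summary, conclusion, and outlook

This work shows that global smoothness of IGR solutions does not imply their consistency with the Euler equations. In two and more dimensions, the limit $\alpha\to0$ can violate momentum balance and create an arbitrary multiple of the initial energy. In one dimension, every nonzero force in setting (F) breaks entropy selection.

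The proofs identify two separate causes. The defect in (3.2) arises because an isotropic stress cannot mix angular momentum within a ring. The creation of energy arises because $\alpha\rho$ survives the limit as a hidden variable with its own second-order dynamics.

The second cause suggests a remedy in (F). Subtracting $\alpha g'$ from the right-hand side of the elliptic equation changes (2.3) to $Z_{tt}=g(y)$, which is the form that sticky dynamics takes in [3]. We know of no comparable remedy in (R).

Several questions remain. We have not shown that the IGR limit in (R) is independent of the subsequence, although our theorems cover all limits. The mechanism relies on densities of order $1/\alpha$, so it does not apply directly to a fixed polytropic pressure. Finally, our results concern the differential equation. It is open how much of the memory survives on a mesh of width $\sqrt\alpha$.
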